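\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\cdf}{\chi_{{\rm dir},f}}

\title{A short proof of the fractional dichromatic bound on the Dilworth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simonyi and T\'oth proved that the non-logarithmic Dilworth rate of a digraph
is at most its fractional dichromatic number. We derive this theorem from a
single explicit coloring, in which the color of one part of a sequence selects
the acyclic sets that describe the other part. The proof needs no types, no
covering theorem and no random or greedy selection, and it does not pass
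through the integral version of the bound. Iterating the coloring gives codes
that attain the bound asymptotically and can be computed in polynomial time.
\end{abstract}

\section{Introduction}

Suppose Bob holds a possibly corrupted copy of a long text written by Alice.
A digraph on the alphabet tells which letters may have turned into which
others. Alice wants to send a short check message from which Bob can tell with
certainty whether his copy is correct.

Assume they have agreed on a list of $p$ acyclic sets of letters in which every
letter appears $q$ times. For each letter of her text Alice may name a set
containing it. Together with a short checksum, these names reveal every error.
This costs $\log p$ bits per letter and is wasteful, since any of $q$ names
would have served. But once Bob has verified a letter, he also sees which of
the $q$ names Alice picked. Her choice therefore carries $\log q$ further bits,
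and she can fill these with the check message of {\em another part of the
text}. The net cost is $\log p-\log q$ bits per letter.

\medskip
We turn this observation into a proof of the inequality
$$r_{\rm D}(\vec G)\le\cdf(\vec G)$$
between the Dilworth rate and the fractional dichromatic number. This is the
main theorem of Simonyi and T\'oth \cite[Theorem 12]{ST}, who introduced the
above communication problem.

The only earlier proof we know of is theirs. It first treats the integral
dichromatic number by the method of types. It then applies that result to all
powers of $\vec G$ to express $r_{\rm D}$ through dichromatic numbers of
powers. Lov\'asz's theorem on integral and fractional covers \cite{Lov}
converts this into a formula with fractional dichromatic numbers, and their
submultiplicativity gives the bound. None of these steps is needed here. In
particular, we never have to select a small cover of a power from a fractional
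one. We compare two powers of $\vec G$ and cancel the unknown rate of the
smaller one from both sides.

\medskip
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:bound} we
give the proof, with the origins of its ingredients discussed in
Remark~\ref{rem:credit}. In Section~\ref{sec:cons} we recover further results
of \cite{ST} and construct explicit codes. Section~\ref{sec:open} poses a
question about these codes.

Digraphs are finite, nonempty and loopless, and may contain an edge together
with its reverse. We write $[m]=\{1,\dots,m\}$. Logarithms are binary unless
another base is indicated.

\section{The two digraph parameters}\label{sec:def}

\subsection{Dilworth rate}

In the {\em AND product} of digraphs the vertices are the tuples having one
coordinate from each factor. For distinct tuples $x$ and $y$ there is an edge
from $x$ to $y$ if, for every $i$, either $x_i=y_i$ or $(x_i,y_i)$ is an edge
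of the $i$-th factor. The product of $\vec F$ and $\vec G$ is written
$\vec F\wedge\vec G$, and that of $t$ copies of $\vec G$ is written
$\vec G^{\wedge t}$. Proper colorings, the chromatic number $\chi$ and the
independence number $\alpha$ refer to the underlying undirected graph.

\begin{defi}{\rm (\cite{ST})}
The non-logarithmic and logarithmic Dilworth rates of $\vec G$ are
$$r_{\rm D}(\vec G)=\lim_{t\to\infty}\chi(\vec G^{\wedge t})^{1/t}
\qquad\mbox{and}\qquad R_{\rm D}(\vec G)=\log r_{\rm D}(\vec G).$$
\end{defi}

The limit exists by Fekete's lemma, as a product can be colored
coordinatewise. Alice's valid check messages for texts of length $t$ are
exactly the proper colorings of $\vec G^{\wedge t}$. When all edges are
bidirected, $R_{\rm D}$ is Witsenhausen's rate \cite{Wits}.

\subsection{Fractional dichromatic number}

A set of vertices is {\em acyclic} if it induces no directed cycle, where two
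opposite edges count as a cycle. By repeatedly removing a source, we can number
the elements of an acyclic set $A$ by $1,\dots,|A|$ so that the numbers
increase along each edge within $A$. This is a {\em topological numbering}.

\begin{defi}
A fractional dicoloring of $\vec G$ gives a weight $g(A)\ge0$ to each acyclic
set $A$ so that $\sum_{A\ni v}g(A)\ge1$ for every vertex $v$. The least
possible total weight is the fractional dichromatic number $\cdf(\vec G)$.
\end{defi}

Allowing only the weights $0$ and $1$ gives Neumann-Lara's {\em dichromatic
number} $\chi_{\rm dir}(\vec G)$ \cite{NL}. Since independent sets are acyclic,
$\cdf\le\chi_{\rm dir}\le\chi$.

\section{The upper bound on the Dilworth rate}\label{sec:bound}

Let $\vec G$ have $n$ vertices. A {\em $(p,q)$-cover} of $\vec G$ is a list
$A_1,\dots,A_p$ of acyclic sets, with repetitions allowed, such that each
vertex lies in at least $q$ members of the list.

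\begin{lem}\label{lem:main}
Suppose $\vec G$ has a $(p,q)$-cover. For every digraph $\vec F$ and all
positive integers $M$ and $t$,
$$\chi(\vec F)\le Mq^t\quad\mbox{implies}\quad
\chi(\vec F\wedge\vec G^{\wedge t})\le nt\,Mp^t.$$
\end{lem}

\proof
Fix a topological numbering $h_j:A_j\to[n]$ of each member of the cover, and a
proper coloring $u\mapsto(d_0(u),d_1(u),\dots,d_t(u))\in[M]\times[q]^t$ of
$\vec F$. For a vertex $(u,x)=(u,x_1,\dots,x_t)$ of the product, let $j_i$ be
the $d_i(u)$-th smallest index $j$ with $x_i\in A_j$. Give $(u,x)$ the color
$$\Bigl(d_0(u),\ j_1,\dots,j_t,\ \sum_{i=1}^t h_{j_i}(x_i)\Bigr)
\ \in\ [M]\times[p]^t\times[nt].$$

Suppose an edge from $(u,x)$ to $(v,y)$ has both ends of the same color. Then
$x_i$ and $y_i$ both lie in $A_{j_i}$, so $h_{j_i}(x_i)\le h_{j_i}(y_i)$, with
equality only if $x_i=y_i$. The two sums agree, hence $x=y$, and so $(u,v)$ is
an edge of $\vec F$. But $d_0$ is part of the color, and for $i\ge1$ the pair
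$(x_i,j_i)$ determines $d_i$. Thus $u$ and $v$ have the same color in $\vec F$,
a contradiction.
\hfill$\Box$

\begin{thm}\label{thm:main}{\rm (Simonyi and T\'oth \cite{ST})}
Every digraph $\vec G$ satisfies
$$r_{\rm D}(\vec G)\le\cdf(\vec G).$$
\end{thm}

\proof
Put $r=r_{\rm D}(\vec G)$. We show that $r\le p/q$ for every $(p,q)$-cover.
As $p\ge q$, we may assume $r>1$ and fix a positive integer $\ell$ with
$r^\ell>q$. Lemma~\ref{lem:main} with $\vec F=\vec G^{\wedge\ell t}$ gives
$$\chi(\vec G^{\wedge(\ell+1)t})\le
nt\left\lceil\frac{\chi(\vec G^{\wedge\ell t})}{q^t}\right\rceil p^t.$$
Take $t$-th roots and let $t\to\infty$. The root of the fraction tends to
$r^\ell/q>1$, so the ceiling does not affect the limit. We get
$r^{\ell+1}\le r^\ell p/q$, that is, $r\le p/q$.

Now take an optimal fractional dicoloring $g$ and list each acyclic set $A$
exactly $\lceil qg(A)\rceil$ times. This is a $(p,q)$-cover with
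$p/q\le\cdf(\vec G)+2^n/q$. Letting $q\to\infty$ proves the theorem.
\hfill$\Box$

\begin{rem}\label{rem:credit}
{\rm Both ingredients of Lemma~\ref{lem:main} have a history. The checksum is
the familiar rank function of a product of chains. It does the job that types
do in \cite[Theorem 7]{ST}. Topological numberings serve a similar purpose for
Sperner capacity in the work of Bunte, Lapidoth and Samorodnitsky
\cite[Appendix A]{BLS}.

Letting a color of one factor select among the several colors of a vertex in
the other factor is classical for lexicographic products of undirected graphs,
see Geller and Stahl \cite{GS}, Stahl \cite{Stahl} and, for powers, Hell and
Roberts \cite{HR}. Esperet and Wood \cite{EW} compose multiple colorings in
strong products in a related way. In source coding, recovering the information
held in the encoder's free choices is known as bits-back coding \cite{HvC,FH}.
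What we add is the combination: the checksum verifies the whole block $x$
first, and only then are the choices read back. This is what lets the selection
work with acyclic sets in place of independent ones.} $\Diamond$
\end{rem}

\section{Consequences}\label{sec:cons}

\subsection{Dichromatic numbers of powers and Sperner capacity}

The two limit formulas on which the original proof rests
\cite[Propositions 9 and 11]{ST} now follow from the theorem.

\begin{cor}
For every digraph $\vec G$,
$$\lim_{t\to\infty}\cdf(\vec G^{\wedge t})^{1/t}
=\lim_{t\to\infty}\chi_{\rm dir}(\vec G^{\wedge t})^{1/t}=r_{\rm D}(\vec G).$$
\end{cor}

\proof
The definition of $r_{\rm D}$ and Theorem~\ref{thm:main} give
$$r_{\rm D}(\vec G)^t=r_{\rm D}(\vec G^{\wedge t})\le\cdf(\vec G^{\wedge t})
\le\chi_{\rm dir}(\vec G^{\wedge t})\le\chi(\vec G^{\wedge t}).$$
Take $t$-th roots and let $t\to\infty$.
\hfill$\Box$

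\medskip
Let $\Gamma(\vec G)=\lim_{t\to\infty}\frac1t\log\alpha(\vec G^{\wedge t})$,
the Sperner capacity of the complement of $\vec G$. Its relation to the
Dilworth rate is obtained in \cite[Theorem 3 and Corollary 4]{ST} from an
entropy identity within a type. Types can be avoided here as well.

\begin{cor}
A digraph $\vec G$ on $n$ vertices satisfies
$R_{\rm D}(\vec G)\ge\log n-\Gamma(\vec G)$, with equality if it is
vertex-transitive.
\end{cor}

\proof
The inequality follows from
$\chi(\vec G^{\wedge t})\ge n^t/\alpha(\vec G^{\wedge t})$. If $\vec G$ is
vertex-transitive, so is $\vec G^{\wedge t}$. List the images of a largest
independent set of $\vec G^{\wedge t}$ under all $p$ automorphisms of this
power. Every vertex lies in the same number $q$ of them, and double counting
gives $qn^t=p\,\alpha(\vec G^{\wedge t})$. Weight $1/q$ on each member of the
list is a fractional dicoloring. Hence
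$r_{\rm D}(\vec G)^t\le n^t/\alpha(\vec G^{\wedge t})$ by
Theorem~\ref{thm:main}, which yields the reverse inequality.
\hfill$\Box$

\subsection{Explicit codes}

The linear program defining $\cdf(\vec G)$ has a rational optimal solution, so
there is a $(p,q)$-cover with $p/q=\cdf(\vec G)$. Iterating
Lemma~\ref{lem:main} for this cover gives an efficient code. Bob needs no
separate decoder, as he just computes the color of his own copy.

\begin{prop}\label{prop:code}
Fix a digraph $\vec G$. For $T\ge2$ there is a proper coloring of
$\vec G^{\wedge T}$ by binary strings of length
$T\log\cdf(\vec G)+O(\log^2T)$ in which the color of a sequence can be computed
in time polynomial in $T$.
\end{prop}

\proof
Take a cover as above, doubling the list if necessary to have $q\ge2$. If
$p=q$, then $\vec G$ is acyclic, and the checksum alone is a proper coloring
with at most $nT$ colors. So let $p>q$.

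Start with the one-vertex graph $\vec G^{\wedge0}$ and one color. Suppose
$\vec G^{\wedge s}$, where $s<T$, has been colored from a palette of size $N$.
Let $m$ be the least positive integer with $q^m\ge N$, so that $q^m\le qN$.
Write the colors with $m$ digits in base $q$, and apply the construction of
Lemma~\ref{lem:main} with $t=\min\{m,T-s\}$ and $M=q^{m-t}$. This colors
$\vec G^{\wedge(s+t)}$ from a palette of size
$$N'=nt\,q^{m-t}p^t\le nqT\,(p/q)^tN.$$
In every step but the last we have $t=m\le T$ and $N'\ge p^m$, so the next
value of $m$ is at least $m\log_qp$. Since $\log_qp>1$, there are
$O(\log T)$ steps. The final palette thus has size at most
$(nqT)^{O(\log T)}(p/q)^T$. Each step consists of at most $T$ table look-ups
and additions, and of base conversions of integers with $O(T)$ bits.
\hfill$\Box$

\section{An open problem}\label{sec:open}

If efficiency is not required, the covering theorem used in \cite{ST} gives a
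smaller error term. It states that a hypergraph on $N$ vertices with a
fractional cover of weight $w$ has a cover by at most $w(1+\ln N)$ edges
\cite{Lov}. For an optimal fractional dicoloring $g$, give each product
$B_1\times\dots\times B_T$ of acyclic sets the weight $\prod_ig(B_i)$. This is
a fractional cover of $V(\vec G)^T$, so at most $\cdf(\vec G)^T(1+T\ln n)$ such
products cover all sequences. The checksum colors each product with at most
$nT$ colors, and the resulting error term is $O(\log T)$. This order cannot be
improved in general: a single directed edge has $\cdf=1$, while its $T$-th
power contains $T+1$ pairwise adjacent vertices.

\begin{prob}
Can $O(\log^2T)$ be replaced by $O(\log T)$ in Proposition~\ref{prop:code},
with the coloring still computable in polynomial time?
\end{prob}

\end{document}
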